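\documentclass{amsart}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\set}[1]{\{ #1 \} }
\newcommand{\wt}{\widetilde}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}{Notation}

\numberwithin{equation}{section}

\begin{document}

\title{Building a Fiber around a Tunnel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rathbun's theorem that an unknotting tunnel for a fibered link in $S^3$ is isotopic into the fiber. The fiber is constructed directly from a single disk in the complement of the tunnel.
\end{abstract}

\maketitle

\section{Introduction and Motivation}
\label{sec:Introduction}

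A fibration and an unknotting tunnel give two quite different descriptions of a link exterior. The first presents it as a mapping torus, and the second as a genus $2$ handlebody with one $2$-handle attached. Many familiar links admit both, including the torus knots and, more generally, the Berge knots.

A good deal is known about positioning a tunnel with respect to a surface. Goda, Scharlemann, and Thompson made tunnels level with respect to bridge spheres \cite{GST}. Scharlemann and Thompson moved the tunnel of a knot off a minimal genus Seifert surface \cite{STTunnels}, and Taylor placed tunnels on branched surfaces coming from sutured manifold hierarchies \cite{Taylor}. Among fibered manifolds, Sakuma studied tunnels for punctured torus bundles \cite{Sakuma}, and Johnson studied closed bundles of Heegaard genus $2$ \cite{Johnson}. For fibered links, Rathbun proved the following, which is also the starting point for his work with Banks on the monodromy \cite{BR}.

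\begin{theorem}[\cite{Rathbun}]
\label{theorem:Main}
If $K \subset S^3$ is an oriented fibered link with fiber $F$, then every unknotting tunnel $\tau$ for $K$ is isotopic to a properly embedded arc in $F$.
\end{theorem}

The proof in \cite{Rathbun} has two stages. First the tunnel is made disjoint from a fiber, using \cite{STTunnels} for knots and a separate case analysis for links. Then the complement of the fiber is doubled, and the tunnel is made level by a theorem on Dehn surgery in $(\text{surface}) \times I$ \cite{STSurgery}. That theorem rests on sutured manifold theory and on Gabai's work on knots in solid tori \cite{Gabai}.

Our proof needs neither stage, and it treats knots and links together. We start with a disk in the handlebody and attach bands to it inside the $2$-handle, so that each band visibly contains a copy of $\tau$. A single Euler characteristic count shows that capping off the trivial boundary circles produces a fiber, and that one of the copies of $\tau$ is properly embedded in it. Beyond basic $3$-manifold topology, we use only Magnus's Freiheitssatz and the uniqueness of the minimal genus Seifert surface of a fibered link.

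The algebra involved is not new. It is the finite generation criterion of Moldavanski\u{\i} \cite{Mol} and Brown \cite{Brown}, whose short proof we include. The criterion was applied to tunnel number one manifolds by Dunfield and Thurston \cite{DT}, and to Heegaard splittings by Masters \cite{Masters}. Closest to our approach is the work of Masters, Menasco, and Zhang \cite{MMZ} on closed surfaces in cyclic covers of non-fibered manifolds. They lift the Heegaard diagram to the same chain of solid tori that we use, they deduce a version of statement (b) in Section \ref{sec:Building}, and they too form subsurfaces by adding bands along the lifted attaching curves. What we add is the construction of a fiber containing the tunnel, and the count that identifies it.

\section{Background and Definitions}
\label{sec:Definitions}

\subsection{$3$-Manifolds}

\begin{note}
We write $n(A)$ for an open regular neighborhood of $A$, and $X | S$ for the result of cutting a $3$-manifold $X$ along a properly embedded surface $S$. Homology has integer coefficients. During an isotopy of a properly embedded arc or surface, its boundary is free to move in $\bd X$.
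\end{note}

\begin{definition}
A properly embedded, transversely oriented surface in $X$ is \emph{dual} to a homomorphism $\phi : \pi_1(X) \to \Z$ if its algebraic intersection number with every loop $\ell$ is $\phi(\ell)$.
\end{definition}

\subsection{Tunnels}

\begin{definition}
Let $M = S^3 \setminus n(K)$ be the exterior of a link $K$. A properly embedded arc $\tau \subset M$ is an \emph{unknotting tunnel} if $H = M \setminus n(\tau)$ is a handlebody, necessarily of genus $2$.
\end{definition}

We write $M = H \cup (B \times I)$, where $B$ is a round disk, $\tau = \set{0} \times I$, and the $2$-handle $B \times I$ is attached along $\bd B \times I$. Let $\gamma \subset \bd H$ be the core of this annulus. Disks in $H$ are properly embedded, and are taken to meet the annulus in arcs $\set{pt.} \times I$. Observe that $\set{x} \times I$ is isotopic to $\tau$ for every $x$ in the interior of $B$.

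\begin{definition}
Let $\mathcal{D}$ be a union of disjoint, transversely oriented disks in $H$. A \emph{turn} is a subarc of $\gamma$ joining two consecutive points of $\gamma \cap \mathcal{D}$ at which $\gamma$ crosses $\mathcal{D}$ in opposite directions. A turn is \emph{essential} if its ends lie on the same disk, and closing it up by an arc in that disk gives a non-trivial element of $\pi_1(H)$.
\end{definition}

\subsection{Fibered Links}

\begin{definition}
A \emph{Seifert surface} for an oriented link $K$ is a connected, oriented, properly embedded surface in $M$ whose boundary consists of one longitude of each component of $K$, oriented as $K$ is. The link is \emph{fibered} if $M$ fibers over $S^1$ with a Seifert surface $F$ as a fiber.
\end{definition}

From now on $K$ is fibered, and $\phi : \pi_1(M) \to \Z$ is the homomorphism dual to $F$. It sends each meridian to $1$. The corresponding infinite cyclic cover is $\wt{M} \cong F \times \R$, so $M$ is irreducible. Since $\pi_1(H) \to \pi_1(M)$ is onto, $\phi$ induces a surjection $\pi_1(H) \to \Z$, which we also call $\phi$. Note that $\phi(\gamma) = 0$.

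\subsection{Theorems}

We rely on two classical results.

\begin{theorem}[see {\cite[\S 4]{EN}}, {\cite[Chapter 4]{Kawauchi}}]
\label{theorem:Unique}
If $K$ is an oriented fibered link with fiber $F$, then any Seifert surface for $K$ with the same Euler characteristic as $F$ is ambient isotopic to $F$ in $M$.
\end{theorem}

\begin{theorem}[Freiheitssatz, \cite{Magnus}]
\label{theorem:Frei}
If a cyclically reduced word $r$ involves the letter $x_j$, then the letters $x_i$ with $i \neq j$ freely generate a subgroup of $\langle x_1, \dots, x_s \mid r \rangle$.
\end{theorem}

The next lemma is the case of the Moldavanski\u{\i}--Brown criterion that we need.

\begin{lemma}[\cite{Mol}, \cite{Brown}]
\label{lemma:Criterion}
Let $m \geq 1$, and let $r_0$ be a cyclically reduced word in $a_0, \dots, a_m$ involving both $a_0$ and $a_m$. Let $r_k$ be obtained from $r_0$ by adding $k$ to each subscript. Suppose that
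\[ N = \langle a_i \ (i \in \Z) \mid r_k \ (k \in \Z) \rangle \]
is finitely generated. Then $a_0, \dots, a_{m-1}$ is a free basis for $N$, and each of $a_0$ and $a_m$ occurs just once in $r_0$, with exponent $\pm 1$.
\end{lemma}

\begin{proof}
Put $G_k = \langle a_k, \dots, a_{k+m} \mid r_k \rangle$. By Theorem \ref{theorem:Frei}, the free group $A_k$ on $a_k, \dots, a_{k+m-1}$ embeds in $G_{k-1}$ and in $G_k$, so $N = \cdots * G_{-1} *_{A_0} G_0 *_{A_1} G_1 * \cdots$. Thus $N = N_k^- *_{A_k} N_k^+$, where $N_k^-$ is generated by the $G_j$ with $j < k$, and $N_k^+$ by those with $j \geq k$. By finite generation, $N_k^- = N$ for some $k$, and $N_k^+ = N$ for some $k$. Shifting subscripts is an automorphism of $N$, so both equalities hold for every $k$. Hence $A_0 = N_0^- \cap N_0^+ = N$.

In particular, $a_m = w$ in $G_0$ for some reduced word $w$ in $a_0, \dots, a_{m-1}$. Put $x = a_m w^{-1}$, rewrite $r_0$ in the basis $a_0, \dots, a_{m-1}, x$, and cyclically reduce it. Since $x$ is trivial in $G_0$, Theorem \ref{theorem:Frei} shows that the result involves no $a_i$. It is therefore a power of $x$, and must be $x^{\pm 1}$. So $r_0$ is a cyclic permutation of $(a_m w^{-1})^{\pm 1}$. The argument for $a_0$ is symmetric.
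\end{proof}

To apply this, we need a disk from which $\gamma$ reads off a cyclically reduced word. We find one by the familiar surgery on disks, which goes back to Whitehead \cite{Whitehead}.

\begin{lemma}
\label{lemma:Disk}
If $\gamma$ meets every non-separating disk in $H$, then there is a single disk $D \subset H$, dual to $\phi$, for which every turn is essential.
\end{lemma}

\begin{proof}
Some union of disjoint disks is dual to $\phi$: take parallel copies of two disks that cut $H$ into a ball. Among all such unions, choose $\mathcal{D}$ to minimize $|\gamma \cap \mathcal{D}|$.

Suppose that a turn $\delta$ is not essential. Surgery on $\bd \mathcal{D}$ along $\delta$ respects the transverse orientations, and gives a homologous family of disjoint curves in $\bd H$ that meets $\gamma$ in two fewer points. If $\delta$ joins different disks, the new curve bounds their band sum. If $\delta$ joins a disk to itself, both new curves are null-homotopic in $H$. In either case, by Dehn's lemma, the new family bounds disjoint disks in $H$. These are dual to $\phi$, because $\pi_1(\bd H) \to \pi_1(H)$ is onto. This contradicts minimality, so every turn is essential.

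As $\phi \neq 0$, some disk of $\mathcal{D}$ is non-separating, so $\gamma$ meets $\mathcal{D}$. As $\phi(\gamma) = 0$, there is a turn, and hence a component of $H | \mathcal{D}$ that is not simply connected. Let $\Gamma$ be the graph with a vertex for each component of $H | \mathcal{D}$ and an edge for each disk. The rank $2$ free group $\pi_1(H)$ is the free product of $\pi_1(\Gamma)$ and the groups of the components, so $\pi_1(\Gamma)$ has rank at most $1$. But the surjection $\phi$ factors through $\pi_1(\Gamma)$. Therefore $\Gamma$ has exactly one cycle, and any disk $D$ on that cycle, suitably oriented, is by itself dual to $\phi$. Then $D$ is also a minimizer, and the previous paragraph applies to it.
\end{proof}

\section{Building the Fiber}
\label{sec:Building}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]

Suppose first that $\gamma$ misses a non-separating disk $D \subset H$. Then $D$ is non-separating in the irreducible manifold $M$, so $M$ is a solid torus and $M | D$ is a ball. This ball is the solid torus $H | D$ with a $2$-handle attached along $\gamma$, so some meridian disk of $H | D$ meets $\gamma$ once. Chosen to miss the two copies of $D$, it extends across $B \times I$ to a parallelism between $\tau$ and an arc in $\bd M$. A boundary parallel arc can be shrunk and moved into $F$. So we may assume that there is a disk $D$ as in Lemma \ref{lemma:Disk}, and that $\gamma$ meets it.

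\medskip
\noindent\emph{The cover.}
The preimage of $H$ in $\wt{M}$ is a chain of copies $V_i$ of the solid torus $H | D$, with $V_{i-1} \cap V_i = D_i$ a lift of $D$. Its fundamental group is free on the cores $a_i$ of the $V_i$, which we choose so that the deck transformation shifts subscripts. The curve $\gamma$ lifts to closed curves $\gamma_k$, numbered so that $\gamma_k$ meets exactly $V_k, \dots, V_{k+m}$. Here $m \geq 1$.

The disks $D_i$ cut $\gamma_0$ into arcs, and an arc in $V_i$ contributes a power of $a_i$ to a word $r_0$ representing $\gamma_0$. Every turn contributes a non-zero power, and every arc in $V_0$ or $V_m$ is a turn. Between successive non-zero contributions, $\gamma_0$ has no turns and so moves monotonically along the chain. Successive subscripts therefore differ, and $r_0$ is cyclically reduced as written. The group $\langle a_i \mid r_k \rangle = \pi_1(\wt{M}) \cong \pi_1(F)$ is finitely generated, so Lemma \ref{lemma:Criterion} applies. Writing $U$ for the genus $m$ handlebody $V_0 \cup \dots \cup V_{m-1}$, we conclude:
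\begin{itemize}
\item[(a)] The map $H_1(U) \to H_1(\wt{M})$ is an isomorphism, and $\chi(F) = 1 - m$.
\item[(b)] The curve $\gamma_k$ meets each of $V_k$ and $V_{k+m}$ in a single arc, which winds once around that solid torus.
\end{itemize}

\medskip
\noindent\emph{The surface.}
Identify $\gamma_0$ with $\bd B$. For $1 \leq j \leq m$, each component of $\gamma_0 \cap (V_0 \cup \dots \cup V_{j-1})$ is an arc with both ends on $D_j$. Join its ends by a straight chord of $B$. Any two of these arcs are nested or disjoint, and each point of $\gamma \cap D$ is an end of exactly one of them. So the chords are disjoint, and
\[ S = D \cup (\text{chords} \times I) \]
is a connected, properly embedded surface in $M$. The two ends of each arc lie on the same side of $D$, so the transverse orientation of $D$ extends over the bands. Since $S \cap H = D$, the surface $S$ is dual to $\phi$.

Let $F'$ be obtained from $S$ by capping off every boundary circle that is inessential in $\bd M$, innermost first, and pushing the caps slightly into $M$. Let $e$ be the number of caps. Then $F'$ is connected and dual to $\phi$, and it has boundary because $\phi$ is non-zero on meridians. We will show that $F'$ is a fiber and contains a copy of $\tau$.

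\medskip
\noindent\emph{The count.}
Each arc of $\gamma_k \cap U$ is the core of a \emph{strip} $(\text{arc}) \times I$ in $\bd U$. If $k \geq 0$, then $\gamma_k$ misses $D_0$, so its strips have both ends on $D_m$. If $k < 0$, then $\gamma_k$ misses $D_m$, so its strips have both ends on $D_0$. Thus
\[ P = D_m \cup (\text{strips with } k \geq 0) \qquad \text{and} \qquad P' = D_0 \cup (\text{strips with } k < 0) \]
are disjoint, connected subsurfaces of $\bd U$, and the rest of $\bd U$ lies in $\bd \wt{M}$.

Both $H_1(P)$ and $H_1(P')$ map onto $H_1(U)$. Indeed, let $0 \leq k < m$. By (b), the strip of $\gamma_k$ through $V_k$ closes up to a loop in $P$ whose class is $\pm a_k$ plus a combination of $a_{k+1}, \dots, a_{m-1}$. Likewise, the strip of $\gamma_{k-m}$ through $V_k$ gives a loop in $P'$ whose class is $\pm a_k$ plus a combination of $a_0, \dots, a_{k-1}$.

Now lift $S$ to $\wt{M}$ so that it contains $D_m$. The chords defined using $D_j$ then lie in the $2$-handle attached along $\gamma_{m-j}$, where they subtend the arcs of $\gamma_{m-j} \cap U$. Pushing each band across the segment of $B$ between its chord and its arc is an isotopy of the lift onto $P$, keeping the boundary in $\bd \wt{M}$. We use this to identify $S$ with $P$. The surface $F'$ lifts as well, and by (a), $H_1(F') \to H_1(\wt{M}) \cong \Z^m$ is onto. Hence $\chi(F') \leq 1 - m$.

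Consider the closures of the components of $\bd U \setminus P$. Let $Q$ be the one containing $P'$. Since $H_1(Q)$ maps onto $H_1(U)$, we have $\chi(Q) \leq 1 - m$. The others lie in $\bd \wt{M}$; say that $d$ of them are disks. The boundary of each such disk corresponds to a circle of $\bd S$ that is inessential in $\bd M$, so $d \leq e$. The remaining components have $\chi \leq 0$. Therefore
\[ 2 - 2m \;=\; \chi(\bd U) \;\leq\; \chi(P) + d + \chi(Q) \;\leq\; \chi(S) + e + \chi(Q) \;=\; \chi(F') + \chi(Q) \;\leq\; 2 - 2m. \]
Equality holds throughout, so $\chi(F') = 1 - m = \chi(F)$ and $d = e$. In particular, no circle of $\bd Q$ was capped off.

\medskip
\noindent\emph{The surface $F'$ is a fiber.}
Since $H_1(F')$ has rank $m$, the surjection $H_1(F') \to H_1(\wt{M})$ is an isomorphism. On a torus $T \subset \bd M$, the circles of $\bd F'$ are essential, and their oriented sum is homologous to $\bd F \cap T$. So they are an odd number of parallel longitudes. The preimage of $T$ in $\wt{M}$ is a single annulus, so any two of these circles agree up to sign in $H_1(\wt{M})$, and hence in $H_1(F')$. This cannot happen in a connected, orientable surface with three or more boundary circles. Thus there is just one circle on each $T$, and $F'$ is a Seifert surface for $K$. By Theorem \ref{theorem:Unique}, $F'$ is ambient isotopic to $F$.

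\medskip
\noindent\emph{The tunnel lies in $F'$.}
By (b), exactly one strip $\sigma$ of $P$ enters $V_0$, and $D_1 \cup (\sigma \cap V_0)$ is an annulus in the torus $\bd V_0$ that winds once around $V_0$. The complement of this annulus in $\bd V_0$ is connected, lies in $\bd U \setminus P$, and contains $D_0$. It therefore lies in $Q$. So both edges of $\sigma$ lie on $\bd Q$, and neither belongs to a circle that was capped off. Consequently, the band of $S$ corresponding to $\sigma$ contains an arc $\set{x} \times I$, with $x$ in the interior of $B$, that is properly embedded in $F'$. This arc is isotopic to $\tau$, and the isotopy from $F'$ to $F$ carries it into $F$.
\end{proof}

\end{document}
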